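\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1.1in, top=1in, bottom=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title[KMS states]{KMS states for commuting local homeomorphisms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Commuting local homeomorphisms of a compact space determine a product system over $\N^k$, whose Nica--Toeplitz algebra has a natural family of dynamics. Afsar, an Huef and Raeburn parametrised the KMS states at large inverse temperatures by measures on the space. We give a short proof of their theorem. The states are averages of ordinary Gibbs states, and there are no others because a KMS state can be recovered from its compression to the vacuum by inverting $k$ bounded operators. The proof uses neither induced traces nor a Wold decomposition, and it does not need the original hypotheses of $*$-commutativity and rational independence.
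\end{abstract}

\keywords{Product system; local homeomorphism; Nica--Toeplitz algebra; KMS state.}
\subjclass[2020]{46L35, 46L55}

\maketitle

\section{Introduction}

Suppose that a quantum system has Hamiltonian $H$, and that $e^{-\beta H}$ has finite trace. Its equilibrium at inverse temperature $\beta$ is then described by the Gibbs functional $b\mapsto\Tr(e^{-\beta H}b)$. The KMS$_\beta$ condition abstracts the twisted trace property of this functional, and makes sense for any action of $\R$ on a $C^*$-algebra \cite{BR}. For algebras of Toeplitz type, experience suggests that when $\beta$ is large every KMS$_\beta$ state comes from a Gibbs construction \cite{LN,LR,aHLRS,BLRS}.

Afsar, an Huef and Raeburn \cite{AaHR} studied the Nica--Toeplitz algebra $\NT(X)$ of the product system built from $k$ local homeomorphisms of a compact space $Z$. Their main result \cite[Theorem~6.1]{AaHR} identifies the KMS$_\beta$ states for large $\beta$ with a simplex of measures on $Z$. They assume that the maps $*$-commute, and use this in a long calculation with Parseval frames which verifies the KMS condition. To show that they have found all the states, they also assume that the frequencies of the dynamics are rationally independent.

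Both assumptions are known to be unnecessary, as a consequence of two much more general theories. Afsar, Larsen and Neshveyev \cite[\S\S2, 6 and 7]{ALN} construct generalised Gibbs states from the induced traces of \cite{LN}, prove a Wold decomposition of KMS states into finite and infinite parts, and show that the infinite part vanishes when a certain series converges. Kakariadis \cite[Theorems A, B and D]{K} decomposes a KMS state into $2^k$ parts, parametrises these, and uses entropy to eliminate all but one.

Here we prove the theorem without decomposing the state. There is a vacuum projection $P$ in $\NT(X)$, and there are transfer operators $F_1,\dots,F_k$ acting on $\NT(X)$, such that every KMS$_\beta$ state $\phi$ satisfies
\begin{equation}\label{key}
\phi\circ(1-F_1)\circ\cdots\circ(1-F_k)=\phi(P\,\cdot\,P).
\end{equation}
The right-hand side is determined by a positive measure on $Z$, and the hypothesis on $\beta$ makes each $1-F_i$ invertible. So the measure determines $\phi$. This one inversion replaces the Wold decomposition, the elimination of the other parts, and the reconstruction of the finite part from the vacuum. For existence we use the usual trace on the $\ell^2$-space of a backward orbit, so that the KMS condition is just $\Tr(ST)=\Tr(TS)$. We never extend a state to a larger algebra, and we need no faithfulness theorem for the Fock representation.

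The ingredients have precedents. Compression by a vacuum projection goes back at least to \cite{LR}, and expanding $P$ by inclusion--exclusion is how subinvariance is proved in \cite{aHLRS}. Maps like $F_i$ were used by Pinzari, Watatani and Yonetani \cite{PWY}, and \cite[Theorem~C]{K} characterises the states of infinite type as their common fixed points. Our Gibbs functionals are concrete forms of those in \cite{LN,ALN}, and are like those in \cite{BLRS}. Neumann series are used in \cite{aHLRS,AaHR} to solve for the restriction of $\phi$ to the coefficient algebra. The step which we have not seen elsewhere is to carry out the inversion on the whole of $\NT(X)$, where it solves for $\phi$ itself. We claim no novelty for the statement of the theorem.

\subsection*{Outline}
In \S\ref{sec2} we define $X$ and $\NT(X)$, and prove the two standard facts about them that we need. In \S\ref{sec3} we prove \eqref{key} and deduce that a KMS state is determined by a measure. In \S\ref{sec4} we construct the states and prove the main result, Theorem~\ref{main}. No result of \cite{AaHR}, \cite{ALN} or \cite{K} is used.

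\section{Notation and conventions}\label{sec2}

\subsection{Transfer operators and measures}
Throughout, $h_1,\dots,h_k$ are commuting local homeomorphisms of a nonempty compact Hausdorff space $Z$, and $h^n:=h_1^{n_1}\circ\cdots\circ h_k^{n_k}$ for $n\in\N^k$. We write $e_i$ for the generators of $\N^k$, $e_J:=\sum_{i\in J}e_i$, and $m\vee n$ for the coordinatewise maximum. Juxtaposition of functions always means the pointwise product.

The fibres of $h^n$ are finite, and
\[
(L^na)(z):=\sum_{h^n(w)=z}a(w)
\]
defines a positive operator on $C(Z)$. We have $L^mL^n=L^{m+n}$ and $\|L^n\|=\max_z|h^{-n}(z)|$. The critical values are
\begin{equation}\label{critical}
\beta_{c_i}:=\limsup_{j\to\infty}j^{-1}\ln\Big(\max_{z\in Z}|h_i^{-j}(z)|\Big)=\limsup_{j\to\infty}j^{-1}\ln\|L^{je_i}\|.
\end{equation}

We identify the set $M(Z)_+$ of finite regular Borel measures with the positive functionals on $C(Z)$, and write $\nu(a)=\int a\,d\nu$ and $R^n\nu:=\nu\circ L^n$. An arbitrary finite Borel measure enters our formulas only through the functional it defines, and so can be replaced by a regular one.

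\subsection{The product system and its frames}
Let $X_n$ be $C(Z)$, viewed as a right Hilbert $C(Z)$--$C(Z)$ bimodule with
\[
a\cdot x\cdot b=ax(b\circ h^n)\quad\text{and}\quad\langle x,y\rangle=L^n(\overline xy).
\]
The multiplications $(x,y)\mapsto x(y\circ h^m)$ from $X_m\times X_n$ to $X_{m+n}$ are associative, preserve the inner product of $X_m\otimes_{C(Z)}X_n$, and are surjective (take $y=1$). Thus $X=\bigsqcup_nX_n$ is a product system; it is the one studied in \cite{AaHR}.

A \emph{frame} for $X_n$ is a finite family $\{\tau_l\}$ in $C(Z)$ such that
\begin{equation}\label{frame}
\sum_l\tau_l(v)\overline{\tau_l(w)}=\delta_{v,w}\quad\text{whenever $h^n(v)=h^n(w)$.}
\end{equation}
This implies that $\sum_l|\tau_l|^2=1$ and that $\sum_l\tau_l\cdot\langle\tau_l,x\rangle=x$ for $x\in X_n$. To get a frame, take the square roots of a partition of unity subordinate to a finite open cover by sets on which $h^n$ is injective. In particular, the identity operator on $X_n$ is compact, and $X$ is compactly aligned.

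Products of frames are frames: if $\{\tau_l\}$ and $\{\sigma_j\}$ are frames for $X_m$ and $X_n$, then $\{\tau_l(\sigma_j\circ h^m)\}$ is a frame for $X_{m+n}$. Indeed, when $h^{m+n}(v)=h^{m+n}(w)$ the sum over $j$ in \eqref{frame} is $\delta_{h^m(v),h^m(w)}$, and if this is nonzero then the sum over $l$ is $\delta_{v,w}$.

\subsection{The Nica--Toeplitz algebra}
A \emph{Toeplitz representation} of $X$ on a Hilbert space $\HH$ is a family of linear maps $\psi_n:X_n\to B(\HH)$ such that
\begin{itemize}
\item[(T1)] $\psi_m(x)\psi_n(y)=\psi_{m+n}(x(y\circ h^m))$, and
\item[(T2)] $\psi_n(x)^*\psi_n(y)=\psi_0(L^n(\overline xy))$.
\end{itemize}
It is \emph{Nica covariant} if the projections $Q_n$ onto $\clsp\,\psi_n(X_n)\HH$ satisfy $Q_mQ_n=Q_{m\vee n}$. Fowler's algebra $\NT(X)$ is generated by a universal Nica-covariant representation \cite[\S5 and Theorem~6.3]{Fo}. From now on $\psi$ is this representation, acting nondegenerately on a Hilbert space, and the $Q_n$ are its projections. Thus $\psi_0(1)=1$, and every Nica-covariant representation has the form $\pi\circ\psi$ for a representation $\pi$ of $\NT(X)$.

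The next lemma is standard; compare \cite[Proposition~5.10]{Fo} and \cite[\S1.1]{ALN}.

\begin{lemma}\label{span}
\textnormal{(a)} For every frame $\{\tau_l\}$ for $X_n$ we have $Q_n=\sum_l\psi_n(\tau_l)\psi_n(\tau_l)^*$.

\textnormal{(b)} The elements $\psi_m(x)\psi_p(y)^*$ span a dense $*$-subalgebra of $\NT(X)$.
\end{lemma}

\begin{proof}
The sum in (a) times $\psi_n(x)$ is $\psi_n\big(\sum_l\tau_l\cdot\langle\tau_l,x\rangle\big)=\psi_n(x)$. So the sum is the identity on the range of $Q_n$. It vanishes on the orthogonal complement because each $\psi_n(\tau_l)^*$ does.

For (b), put $q=m\vee p$ and take a frame $\{\tau_l\}$ for $X_q$. Since $\psi_q(\tau_l)=\psi_p(\tau_l)\psi_{q-p}(1)=\psi_m(\tau_l)\psi_{q-m}(1)$ and $Q_pQ_m=Q_q$, we have
\[
\psi_p(y)^*\psi_m(x)=\psi_p(y)^*Q_q\psi_m(x)=\sum_l\psi_{q-p}\big(L^p(\overline y\tau_l)\big)\,\psi_{q-m}\big(L^m(\overline x\tau_l)\big)^*.
\]
Hence the span is a $*$-subalgebra, and it contains the generators $\psi_m(x)\psi_0(1)^*$.
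\end{proof}

\subsection{KMS states}
Fix $r\in(0,\infty)^k$. The gauge action $\gamma$ of $\T^k$ gives a dynamics $\alpha_t=\gamma_{e^{itr}}$ on $\NT(X)$, with $\alpha_t(\psi_n(x))=e^{itr\cdot n}\psi_n(x)$. A state $\phi$ is a \emph{KMS$_\beta$ state} if $\phi(bc)=\phi(c\alpha_{i\beta}(b))$ for all analytic $b$ and $c$. It suffices to check this on a dense $\alpha$-invariant $*$-subalgebra of analytic elements \cite[\S5.3.1]{BR}. So by Lemma~\ref{span}(b) and continuity, $\phi$ is a KMS$_\beta$ state if and only if
\begin{equation}\label{kms}
\phi(bc)=e^{-\beta r\cdot(m-p)}\phi(cb)\quad\text{for all $b=\psi_m(x)\psi_p(y)^*$ and $c\in\NT(X)$.}
\end{equation}

\section{A characterisation of KMS states}\label{sec3}

For the rest of the paper we suppose that $\beta r_i>\beta_{c_i}$ for $1\leq i\leq k$, and we write $T_i:=e^{-\beta r_i}L^{e_i}$. For a state $\phi$ of $\NT(X)$, we set $\mu^\phi:=\phi\circ\psi_0$ and
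\[
\varepsilon^\phi:=\prod_{i=1}^k(1-e^{-\beta r_i}R^{e_i})\mu^\phi=\mu^\phi\circ\prod_{i=1}^k(1-T_i).
\]

\begin{prop}\label{unique}
If $\phi$ is a KMS$_\beta$ state of $(\NT(X),\alpha)$, then $\varepsilon^\phi$ is a positive measure. Two KMS$_\beta$ states with the same measure $\varepsilon^\phi$ are equal.
\end{prop}

For the proof we lift $T_i$ to $\NT(X)$. Choose a frame $\{\tau_{i,l}\}$ for each $X_{e_i}$, and define
\[
F_i(b):=e^{-\beta r_i}\sum_l\psi_{e_i}(\tau_{i,l})^*\,b\,\psi_{e_i}(\tau_{i,l})\quad\text{for $b\in\NT(X)$.}
\]

\begin{lemma}\label{invert}
We have $F_i\circ\psi_0=\psi_0\circ T_i$ and $\sum_j\|F_i^j\|\leq\sum_j\|T_i^j\|<\infty$. In particular, $1-F_i$ is invertible on $\NT(X)$ and $1-T_i$ is invertible on $C(Z)$.
\end{lemma}

\begin{proof}
The first assertion follows from (T1), (T2) and $\sum_l|\tau_{i,l}|^2=1$. The map $F_i^j$ has the form $b\mapsto\sum_sc_s^*bc_s$, and so attains its norm at $1$. Hence $\|F_i^j\|=\|\psi_0(T_i^j1)\|\leq\|T_i^j\|$. By \eqref{critical}, $\limsup_j\|T_i^j\|^{1/j}=e^{\beta_{c_i}-\beta r_i}<1$, and the root test applies.
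\end{proof}

\begin{proof}[Proof of Proposition~\ref{unique}]
Take $J=\{i_1<\dots<i_s\}\subset\{1,\dots,k\}$. Since products of frames are frames, there is a frame $\{\sigma_l\}$ for $X_{e_J}$ such that
\[
F_{i_1}\cdots F_{i_s}(b)=e^{-\beta r\cdot e_J}\sum_l\psi_{e_J}(\sigma_l)^*\,b\,\psi_{e_J}(\sigma_l).
\]
The KMS condition, Lemma~\ref{span}(a) and Nica covariance now give
\[
\phi\big(F_{i_1}\cdots F_{i_s}(b)\big)=\sum_l\phi\big(\psi_{e_J}(\sigma_l)\psi_{e_J}(\sigma_l)^*b\big)=\phi(Q_{e_J}b)=\phi(Q_{e_{i_1}}\cdots Q_{e_{i_s}}b).
\]
Let $P$ be the projection $\prod_{i=1}^k(1-Q_{e_i})$. Multiplying by $(-1)^{|J|}$ and summing over $J$, we obtain
\begin{equation}\label{identity}
\phi\big((1-F_1)\cdots(1-F_k)(b)\big)=\phi(Pb)=\phi(PbP).
\end{equation}
The last equality is \eqref{kms}, which applies because $P$ is a linear combination of spanning elements with $m=p$. (Both expansions keep the factors in order, so the $F_i$ need not commute.)

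Write $\omega(b):=\phi(PbP)$. Then $\omega$ is positive, and \eqref{identity} and Lemma~\ref{invert} give $\omega\circ\psi_0=\varepsilon^\phi$. So $\varepsilon^\phi$ is positive. If $m_i>0$ for some $i$, then $Q_m\leq Q_{e_i}$, and hence $P\psi_m(x)=0$. Thus $\omega(\psi_m(x)\psi_p(y)^*)$ vanishes unless $m=p=0$, when it is $\varepsilon^\phi(x\overline y)$. By Lemma~\ref{span}(b), $\varepsilon^\phi$ determines $\omega$. It therefore determines
\[
\phi=\omega\circ(1-F_k)^{-1}\circ\cdots\circ(1-F_1)^{-1}.\qedhere
\]
\end{proof}

\section{KMS states at large inverse temperatures}\label{sec4}

Multiplying the absolutely convergent Neumann series of Lemma~\ref{invert} shows that
\[
G:=\prod_{i=1}^k(1-T_i)^{-1}=\sum_{n\in\N^k}e^{-\beta r\cdot n}L^n,
\]
with absolute convergence in operator norm. In particular,
\[
f_\beta(z):=(G1)(z)=\sum_{n\in\N^k}e^{-\beta r\cdot n}|h^{-n}(z)|
\]
is continuous, and for $\varepsilon\in M(Z)_+$ the series $\sum_ne^{-\beta r\cdot n}R^n\varepsilon$ converges in norm to $\varepsilon\circ G$.

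The following is \cite[Theorem~6.1]{AaHR}, without the assumptions that the $h_i$ are surjective and $*$-commute and that the $r_i$ are rationally independent.

\begin{thm}\label{main}
Let $X$ be the product system of commuting local homeomorphisms $h_1,\dots,h_k$ of a compact Hausdorff space $Z$. Take $r\in(0,\infty)^k$, put $\alpha_t=\gamma_{e^{itr}}$, and suppose that $\beta r_i>\beta_{c_i}$ for every $i$.
\begin{itemize}
\item[(a)] For each finite Borel measure $\varepsilon$ on $Z$ with $\int f_\beta\,d\varepsilon=1$, the system $(\NT(X),\alpha)$ has a KMS$_\beta$ state $\phi_\varepsilon$ satisfying
\begin{equation}\label{formula}
\phi_\varepsilon\big(\psi_m(x)\psi_p(y)^*\big)=\delta_{m,p}\,e^{-\beta r\cdot m}\int\langle y,x\rangle\,d\mu,
\end{equation}
where $\mu=\sum_{n\in\N^k}e^{-\beta r\cdot n}R^n\varepsilon$.
\item[(b)] The assignment $\varepsilon\mapsto\phi_\varepsilon$ is an affine weak$^*$ homeomorphism from
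\[
\Sigma_\beta:=\Big\{\varepsilon\in M(Z)_+:\int f_\beta\,d\varepsilon=1\Big\}
\]
onto the KMS$_\beta$ simplex of $(\NT(X),\alpha)$. Its inverse sends $\phi$ to the measure $\prod_{i=1}^k(1-e^{-\beta r_i}R^{e_i})\mu^\phi$, where $\mu^\phi=\phi\circ\psi_0$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}\textnormal{(a)}]
Fix $z\in Z$. Let $\HH_z$ be the Hilbert space with orthonormal basis $\{\xi_{n,w}:n\in\N^k,\ h^n(w)=z\}$. For $x\in X_m$, define
\[
\theta_m(x)\xi_{n,w}:=\sum_{h^m(v)=w}x(v)\,\xi_{m+n,v}.
\]
For fixed $m$, the sums belonging to different $(n,w)$ involve disjoint sets of basis vectors, and
\[
\big(\theta_m(y)\xi_{n,w}\,\big|\,\theta_m(x)\xi_{n,w}\big)=L^m(\overline xy)(w).
\]
So $\theta_m(x)$ is bounded and (T2) holds. Relation (T1) follows by applying the definition twice. A continuous function can take arbitrary values on the finite set $h^{-m}(w)$, and so $\clsp\,\theta_m(X_m)\HH_z=\clsp\{\xi_{n,v}:n\geq m\}$. Hence $\theta$ is Nica covariant, and $\theta=\pi\circ\psi$ for a representation $\pi$ of $\NT(X)$.

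The positive operator $D:\xi_{n,w}\mapsto e^{-\beta r\cdot n}\xi_{n,w}$ has trace $f_\beta(z)$. Therefore
\[
\Phi_z(b):=\Tr(D\pi(b))
\]
is a positive functional on $\NT(X)$ of norm $f_\beta(z)$. We have $D\theta_m(x)=e^{-\beta r\cdot m}\theta_m(x)D$. This and its adjoint show that $D\pi(b)=e^{-\beta r\cdot(m-p)}\pi(b)D$ for $b=\psi_m(x)\psi_p(y)^*$. Thus
\[
\Phi_z(bc)=e^{-\beta r\cdot(m-p)}\Tr\big(\pi(b)D\pi(c)\big)=e^{-\beta r\cdot(m-p)}\Phi_z(cb),
\]
and $\Phi_z$ satisfies \eqref{kms}.

Next we evaluate $\Phi_z$ on this $b$. If $m\neq p$, then every diagonal entry of $\pi(b)$ is zero. If $m=p$, then \eqref{kms} and (T2) give $\Phi_z(b)=e^{-\beta r\cdot m}\Phi_z(\psi_0(\langle y,x\rangle))$. Since $\theta_0(a)\xi_{n,w}=a(w)\xi_{n,w}$, we have $\Phi_z(\psi_0(a))=(Ga)(z)$. So
\begin{equation}\label{values}
\Phi_z\big(\psi_m(x)\psi_p(y)^*\big)=\delta_{m,p}\,e^{-\beta r\cdot m}\big(G\langle y,x\rangle\big)(z).
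\end{equation}

The right-hand side of \eqref{values} is continuous in $z$, and $\|\Phi_z\|\leq\|f_\beta\|_\infty$. Hence, by Lemma~\ref{span}(b), $z\mapsto\Phi_z(b)$ is continuous for every $b\in\NT(X)$, and we can define
\[
\phi_\varepsilon(b):=\int\Phi_z(b)\,d\varepsilon(z).
\]
This functional is positive, satisfies \eqref{kms}, and has $\phi_\varepsilon(1)=\int f_\beta\,d\varepsilon=1$. So it is a KMS$_\beta$ state. Since $\mu=\varepsilon\circ G$, integrating \eqref{values} gives \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textnormal{(b)}]
For a KMS$_\beta$ state $\phi$ we have $\varepsilon^\phi=\phi\circ\psi_0\circ G^{-1}$, and hence $\varepsilon^\phi(f_\beta)=\phi(1)=1$. So Proposition~\ref{unique} says that $\phi\mapsto\varepsilon^\phi$ is an injection of the KMS$_\beta$ simplex into $\Sigma_\beta$. For $\varepsilon\in\Sigma_\beta$, \eqref{formula} gives $\phi_\varepsilon\circ\psi_0=\varepsilon\circ G$, and so $\varepsilon^{\phi_\varepsilon}=\varepsilon$. Thus the injection is onto, and its inverse is $\varepsilon\mapsto\phi_\varepsilon$. Each of the two maps is composition with a fixed bounded linear map between $C(Z)$ and $\NT(X)$, and is therefore affine and weak$^*$ continuous.
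\end{proof}

\end{document}
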